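\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{\bf A basis valid in the homogeneous limit and the complete eigenstates of the $su(n)$ spin torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Baxter $Q$-operator with monomial matrix elements is constructed for the trigonometric $su(n)$ spin chain with a cyclic boundary twist (the $su(n)$ spin torus). Its coefficients generate a basis of the Hilbert space in which the wave functions factorize. The determinant of this basis is computed exactly. It does not vanish for coinciding inhomogeneities, whatever the rank, the length $N$ and the crossing parameter $\eta$ with $\sinh\eta\neq0$, roots of unity included. We deduce that the spectrum is given, with multiplicities and without spurious solutions, by $N$ polynomial equations in $N$ unknowns, and we obtain determinant formulas for the eigenstates and their norms. In particular, we prove the conjecture of Hao, Cao, Li, Yang, Shi and Wang that the eigenstates of the $su(3)$ spin torus have a homogeneous limit, and extend it to all $n$.

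\vspace{0.5cm}\noindent{\it Keywords}: Spin chain; Separation of variables; $Q$-operator; Completeness
\end{abstract}

\section{Introduction}

Integrable spin chains without $U(1)$-symmetry are a natural test for exact methods, because they lack the reference state from which the ordinary Bethe Ansatz starts. The simplest of them is the antiperiodic XXZ chain. Its eigenvalues were found from Baxter's relation \cite{BBOY} and by the off-diagonal Bethe Ansatz (ODBA) \cite{Cao}. Its eigenstates were constructed by Sklyanin's separation of variables (SoV) \cite{Skl,Nic} and from the ODBA solution \cite{Zha}. Completeness of its Bethe equations was proved for generic inhomogeneities in \cite{NT}, and a $Q$-system selecting the physical solutions was recently derived and tested numerically \cite{JLMT}.

The higher-rank version of this model is the $su(n)$ spin torus. Its eigenvalues were expressed in \cite{Hao1} by an inhomogeneous $T-Q$ relation with $2(n-1)$ $Q$-functions. For $n=3$ and generic inhomogeneities, Hao, Cao, Li, Yang, Shi and Wang \cite{Hao2} introduced a nested SoV basis and expanded the eigenstates in it. Their basis degenerates when the inhomogeneities coincide. From a check on short chains they conjectured that the eigenstates nevertheless have a homogeneous limit.

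Higher-rank SoV has since advanced considerably \cite{GLS,MN1,RV}. The result closest to ours is due to Maillet and Niccoli \cite{MN2}. They generate a basis by applying the transfer matrix, evaluated at the inhomogeneities, to a covector, and they characterize the complete spectrum of the twisted trigonometric chain, non-diagonal twists included. This holds for almost all inhomogeneities and for $e^\eta$ not a root of unity. Their basis also collapses at the homogeneous point. Results which do cover that point identify the commuting charges with the functions on a fibre of a Wronski map. They concern rational chains \cite{MTV,CLV} and trigonometric chains with diagonal twist \cite[Appendix 5]{RTV}, and they work in sectors of fixed $U(1)$ charges, which the spin torus does not possess.

In this paper we solve the $su(n)$ spin torus without genericity assumptions. For every $n$, every $\eta$ with $\sinh\eta\ne0$, and all inhomogeneities with $\sinh(\theta_i-\theta_j+\eta)\neq0$, we give a basis in which the wave functions factorize, a complete system of Bethe Ansatz equations (BAEs), the eigenstates and their norms. The homogeneous chain is a special case, and the conjecture of \cite{Hao2} follows. The idea of generating a basis by conserved charges is taken from \cite{MN1,MN2}, and that of formulating completeness through a Wronskian algebra from \cite{MTV}. The new ingredients are an explicit $Q$-operator for the cyclic twist and the use of its coefficients, instead of values at the inhomogeneities, as generators.

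Section 2 fixes the notation and presents the $Q$-operator and its functional relations. The basis is constructed in section 3. Section 4 deals with the spectrum, the eigenstates and the homogeneous limit, and section 5 concludes. The technical parts of the proofs are in Appendices A--D.

\section{$su(n)$ spin torus and its $Q$-operator}

Let $n,N\geq2$ and $\sinh\eta\neq0$. Let ${\bf V}$ have an orthonormal basis $\ket{a}$ labelled by colours $a\in\Zb_n$, and let $[a]\in\{0,\dots,n-1\}$ be the representative of $a$. The trigonometric $R$-matrix in the principal gradation \cite{Jim,Hao1} acts by
\begin{equation}\label{R}
\begin{aligned}
R(u)\ket{a,a}&=\sinh(u+\eta)\ket{a,a},\\
R(u)\ket{a,b}&=\sinh u\,\ket{a,b}+\sinh\eta\;e^{(1-2[a-b]/n)u}\,\ket{b,a},\qquad a\neq b.
\end{aligned}
\end{equation}
It satisfies the quantum Yang-Baxter equation (QYBE) and $R(0)=\sinh\eta\,P$, where $P$ is the permutation. It commutes with $g\otimes g$, where $g\ket a=\ket{a+1}$. We fix an integer $r$ coprime to $n$ and consider on ${\bf V}^{\otimes N}$ the commuting transfer matrices
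\begin{equation}\label{t}
t(u)={\rm tr}_0\left\{g_0^{\,r}\,R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1)\right\}.
\end{equation}
The model of \cite{Hao1,Hao2} is the case $r=1$. The Hamiltonian is $\sinh\eta\;\partial_u\ln t(u)$ at $u=0$ and $\theta_1=\dots=\theta_N=0$. We write $\ket a=\ket{a_1,\dots,a_N}$ for $a\in\Zb_n^N$, so that $\ket0=\ket{0,\dots,0}$, and put
\begin{equation}
p=e^{\eta/n},\quad q=e^{\eta},\quad x=e^{-2u/n},\quad y_j=e^{2\theta_j/n},\quad z_j=y_j^n .
\end{equation}

For $d\in\Zb_n$, define $\sigma(d)\in\{0,\dots,n-1\}$ by $d+r\sigma(d)\equiv0 \pmod n$, and let
\begin{equation}
f(d)=\sigma(d+1)-\sigma(d).
\end{equation}
For $r=1$ this is $f(d)=n\delta_{d,0}-1$. We introduce the operator $Q(x)=\sum_{k=0}^N(-x)^kQ_k$ by
\begin{equation}\label{Q}
\begin{aligned}
Q_k\ket a&=\sum_{\e\in\{0,1\}^N,\ \e_1+\dots+\e_N=k}y_1^{\e_1}\cdots y_N^{\e_N}\;p^{E(a,\e)}\,\ket{a+\e},\\
E(a,\e)&=\sum_{i<j,\ \e_i\neq\e_j}f(a_i-a_j-\e_j).
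\end{aligned}
\end{equation}
In particular $Q_0={\rm id}$ and $Q_N=y_1\cdots y_N\,g^{\otimes N}$. The form of (\ref{Q}) is suggested by Baxter's explicit $Q$-matrix of the periodic six-vertex model \cite{Bax} and by the cyclic $L$-operator of \cite{BKMS}, in which a colour either stays or moves by one step.

For a polynomial $F(x)$, let $F^{(s)}(x)$ be the sum of its terms of degree congruent to $rs$ modulo $n$. Given $c=(c_1,\dots,c_N)$, put $c_0=1$ and $Q_c(x)=\sum_{k=0}^N(-x)^kc_k$. We form the row vectors
\begin{equation}\label{rows}
M_k(x)=\Big(Q_c^{(s-k)}(p^{2k+1-n}x)\Big)_{s=0,\dots,n-1},\qquad k\in\Zb,
\end{equation}
and the two $n\times n$ determinants
\begin{align}
W(x;c)&=\det(M_0,M_1,\dots,M_{n-1})=1+\sum_{k=1}^N(-1)^kW_k(c)\,x^{nk},\label{W}\\
X(x;c)&=\det(M_{-1},M_1,\dots,M_{n-1}).\label{X}
\end{align}
Adding the degrees of the entries shows that all powers of $x$ in $W$ are divisible by $n$, as written, and that all powers in $X$ are congruent to $r$. Determinant expressions of this general kind are familiar for diagonal twists \cite{KLWZ,BHK}, where they involve $n$ different $Q$-functions.

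\begin{Theorem}\label{T1}
For all $\theta_1,\dots,\theta_N$, the operators ${\bf Q}=(Q_1,\dots,Q_N)$ commute with each other, and
\begin{equation}\label{TQ}
W(x;{\bf Q})=\prod_{j=1}^N(1-x^nz_j)\times{\rm id},\qquad
t(u)=X(x;{\bf Q})\prod_{j=1}^N\frac{p\,e^{u-\theta_j}}2 .
\end{equation}
\end{Theorem}

Commutativity is proved in Appendix A, and the relations (\ref{TQ}) in Appendix B. They lead to the BAEs
\begin{equation}\label{BAE}
W_k(c)=e_k(z_1,\dots,z_N),\qquad k=1,\dots,N,
\end{equation}
where $e_k$ is the elementary symmetric polynomial, and to the candidate eigenvalues
\begin{equation}\label{Lambda}
\Lambda_c(u)=X(x;c)\prod_{j=1}^N\frac{p\,e^{u-\theta_j}}2 .
\end{equation}
For the homogeneous chain the right-hand side of (\ref{BAE}) is $\binom Nk$. There are $N$ unknowns for every $n$, compared with the $4N+4$ unknowns used for $n=3$ in \cite{Hao1,Hao2}.\footnote{For rational chains, a different reduction to a single $Q$-function is studied in \cite{ABG}.}

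\section{SoV basis}

Let $\mathcal I=\{0,\dots,n-1\}^N$. For $h\in\mathcal I$ we define the right and left states
\begin{equation}\label{basis}
\ket{v_h}=Q_1^{h_1}\cdots Q_N^{h_N}\ket0,\qquad \bra{v_h}=\bra0Q_1^{h_1}\cdots Q_N^{h_N}.
\end{equation}
We call $\theta=(\theta_1,\dots,\theta_N)$ {\it admissible} if
\begin{equation}\label{adm}
\sinh(\theta_i-\theta_j+\eta)\neq0\quad\text{for all }i\neq j .
\end{equation}
The homogeneous point $\theta=0$ is admissible.

\begin{Theorem}\label{T2}
Let $\kappa=n^{N-1}(n-1)/2$. Up to signs fixed by the ordering of rows and columns,
\begin{align}
\det\big(\langle a|v_h\rangle\big)_{a,h}&=\pm\prod_{j}z_j^{\kappa}\prod_{i<j}(qz_i-q^{-1}z_j)^{\kappa},\label{detR}\\
\det\big(\langle v_h|a\rangle\big)_{a,h}&=\pm\prod_{j}z_j^{\kappa}\prod_{i<j}(qz_j-q^{-1}z_i)^{\kappa}.\label{detL}
\end{align}
Hence the two families (\ref{basis}) are both bases if and only if $\theta$ is admissible.
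\end{Theorem}

\begin{proof}
We combine an exchange relation with degree counting, in the manner of \cite{DZ}. Put $S_j=2e^{\theta_j+\theta_{j+1}}P_{j,j+1}R_{j,j+1}(\theta_j-\theta_{j+1})$. On the sites $j,j+1$ it acts by
\begin{equation}\label{S}
\begin{aligned}
S_j\ket{a,a}&=(qz_j-q^{-1}z_{j+1})\ket{a,a},\\
S_j\ket{a,b}&=(z_j-z_{j+1})\ket{b,a}+(q-q^{-1})\,y_j^{[b-a]}y_{j+1}^{[a-b]}\ket{a,b},\qquad a\ne b .
\end{aligned}
\end{equation}
Let $s_j$ interchange $y_j$ and $y_{j+1}$. It is shown in Appendix A that
\begin{equation}\label{exch}
S_j\,Q_k(y)=Q_k(s_jy)\,S_j .
\end{equation}
Consequently $S_j\ket{v_h(y)}=(qz_j-q^{-1}z_{j+1})\ket{v_h(s_jy)}$. The matrix $S_j$ has $\kappa$ blocks of size two, each with determinant $(qz_j-q^{-1}z_{j+1})(qz_{j+1}-q^{-1}z_j)$. Its other blocks equal $qz_j-q^{-1}z_{j+1}$. So if $\mathcal D(y)$ is the left-hand side of (\ref{detR}) and $\Pi(y)=\prod_{i<j}(qz_i-q^{-1}z_j)^\kappa$, then $\mathcal D/\Pi$ is symmetric in $y$.

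By continuity we may assume $q^4\neq1$. Then $\Pi(y_1,\dots,y_N)$ and $\Pi(y_N,\dots,y_1)$ are coprime, and the symmetry forces $\Pi$ to divide $\mathcal D$. The factors $Q_N^{h_N}$ show that $(y_1\cdots y_N)^{n\kappa}$ divides $\mathcal D$ as well. The degree of $\mathcal D$ in $y$ is $\sum_h\sum_kkh_k=n\kappa N(N+1)/2$, which is the total degree of these two divisors. This proves (\ref{detR}) up to a factor independent of $y$.

To find the factor, order monomials lexicographically with $y_1>\dots>y_N$. The leading term of $Q_k$ has $\e=(1^k,0^{N-k})$. For each pair $i\leq k<j$ it contributes $p^{f(a_i-a_j)}$ and raises $a_i-a_j$ by one. The exponents telescope, and the leading term of $\ket{v_h}$ is
\[
y_1^{\lambda_1}\cdots y_N^{\lambda_N}\;p^{\sum_{i<j}\sigma(\lambda_i-\lambda_j)}\,\ket{\lambda \bmod n},\qquad\lambda_i=h_i+\dots+h_N .
\]
The map $h\mapsto\lambda\bmod n$ is a bijection from $\mathcal I$ to $\Zb_n^N$, and $\sum_h\sigma(\lambda_i-\lambda_j)=n\kappa$ for each pair. The leading coefficient of $\mathcal D$ is therefore $\pm q^{\kappa N(N-1)/2}$, in agreement with (\ref{detR}).

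Finally let $\iota\ket a=\ket{-a_N,\dots,-a_1}$. By (\ref{Q}), the transpose of $Q_k(y_1,\dots,y_N)$ is $\iota\,Q_k(y_N,\dots,y_1)\,\iota$. Since $\iota\ket0=\ket0$, this gives (\ref{detL}).
\end{proof}

The important feature of (\ref{detR}) and (\ref{detL}) is that they contain no factor $z_i-z_j$ and no factor depending on $q$ alone. Coinciding inhomogeneities and roots of unity thus need no special treatment.

\section{Eigenstates of the transfer matrix}

Let $\A=\Cb[c_1,\dots,c_N]$, and let $\A_z$ be its quotient by the relations (\ref{BAE}). We show in Appendix C that the $n^N$ monomials $c^h=c_1^{h_1}\cdots c_N^{h_N}$, $h\in\mathcal I$, form a basis of $\A_z$. The BAEs therefore have finitely many solutions, and $\A_z$ is a direct sum of local algebras, one for each solution $c$. The dimension $m_c$ of this summand is the multiplicity of $c$.

Three determinants enter the result. The first is the Bezoutian of the BAEs, a classical object in the theory of complete intersections \cite{SS}:
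\begin{equation}\label{Bez}
\begin{gathered}
\Delta(c,c')=\det\big(\Gamma_{kl}\big)_{k,l=1}^N,\\
\Gamma_{kl}=\frac{W_k(c'_1,\dots,c'_l,c_{l+1},\dots,c_N)-W_k(c'_1,\dots,c'_{l-1},c_l,\dots,c_N)}{c'_l-c_l}.
\end{gathered}
\end{equation}
It is a polynomial in $c$ and $c'$. The second is the Jacobian $J(c)=\det(\partial W_k/\partial c_l)=\Delta(c,c)$, which is nonzero at a solution exactly when $m_c=1$. The third is
\begin{equation}\label{mu}
\mu(c)=c_N^{\,n-1}\mu_0(c),\qquad \mu_0(c)=\det\Big(p^{(2\sigma(m)-n)(m-l)}\,c_{m-l}\Big)_{m,l}.
\end{equation}
Here $m$ runs increasingly over the integers in $[1,nN]$ not divisible by $n$, $l=1,\dots,(n-1)N$, and $c_k=0$ for $k<0$ or $k>N$. We define
\begin{equation}\label{Psi}
\ket{\Psi_c}=\Delta(c,{\bf Q})\ket0,\qquad\bra{\Psi_c}=\bra0\Delta(c,{\bf Q}).
\end{equation}

\begin{Theorem}\label{T3}
Let $\theta$ be admissible, for instance $\theta=0$.
\begin{enumerate}
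\item[(i)] The map $F\mapsto F({\bf Q})\ket0$ is an isomorphism of $\A_z$-modules from $\A_z$ onto ${\bf V}^{\otimes N}$. The joint eigenvalues of ${\bf Q}$ are exactly the solutions of (\ref{BAE}), and
\[
\det\big(\lambda-t(u)\big)=\prod_c\big(\lambda-\Lambda_c(u)\big)^{m_c}.
\]
\item[(ii)] For each solution $c$, the joint eigenspace of ${\bf Q}$ is the line spanned by $\ket{\Psi_c}$, and $t(u)\ket{\Psi_c}=\Lambda_c(u)\ket{\Psi_c}$.
\item[(iii)] For solutions $c,c'$ one has $\mu(c)\neq0$ and
\begin{equation}\label{norm}
\langle v_h|\Psi_c\rangle=\mu(c)\prod_{k=1}^Nc_k^{h_k},\qquad
\langle\Psi_c|\Psi_{c'}\rangle=\delta_{c,c'}\,\mu(c)\,J(c).
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{T1}, $\A_z$ acts on ${\bf V}^{\otimes N}$. The map in (i) sends the basis $c^h$ to the basis $\ket{v_h}$, so it is an isomorphism. Multiplication by $F$ on the local summand at $c$ has the single eigenvalue $F(c)$. Together with (\ref{TQ}) this gives (i).

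From (\ref{Bez}) we have $\sum_l\Gamma_{kl}(c'_l-c_l)=W_k(c')-W_k(c)$. Multiply by the adjugate of $\Gamma$ and put $c'={\bf Q}$. For any solution $c$, whether or not $\theta$ is admissible, we obtain
\begin{equation}\label{eig}
(Q_l-c_l)\,\Delta(c,{\bf Q})=0,\qquad l=1,\dots,N.
\end{equation}
By (\ref{tauD}) below, $\Delta(c,\cdot)$ is a nonzero element of $\A_z$. Hence $\ket{\Psi_c}\neq0$ by (i). Any joint eigenvector $\ket\Phi$ with eigenvalue $c$ satisfies $\langle v_h|\Phi\rangle=c^h\langle0|\Phi\rangle$. Since the $\bra{v_h}$ form a basis, $\ket\Phi$ is unique up to a factor and $\langle0|\Phi\rangle\neq0$. This proves (ii).

In Appendix D we compute
\begin{equation}\label{vac}
\langle0|\Psi_c\rangle=\mu(c),
\end{equation}
which gives $\mu(c)\ne0$ and the first formula in (\ref{norm}). Moreover $\langle\Psi_c|\Psi_{c'}\rangle=\Delta(c,c')\mu(c')$. This equals $J(c)\mu(c)$ for $c=c'$, and it vanishes otherwise by (\ref{eig}).
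\end{proof}

We now turn to the homogeneous limit. The eigenstate whose component along $\ket0$ equals one is
\begin{equation}\label{psi}
\ket{\psi_c(\theta)}=\frac{\Delta(c,{\bf Q})\ket0}{\mu(c)} .
\end{equation}
We call $\theta$ {\it generic} if it is admissible and $t(u)$ has $n^N$ distinct eigenvalue functions. By Appendix A, for each $\eta$ the generic points contain an open dense set.

\begin{Corollary}\label{C1}
Let $\theta(s)$, $0<s\leq1$, be a continuous path of generic points tending to $0$ as $s\to0$. Let $\ket{\Psi(s)}$ be a continuous family of eigenstates of $t(u)$ along it. Then $\langle0|\Psi(s)\rangle\neq0$, and
\[
\lim_{s\to0}\frac{\ket{\Psi(s)}}{\langle0|\Psi(s)\rangle}=\ket{\psi_c(0)}\neq0
\]
for a solution $c$ of the homogeneous BAEs. Every solution arises from some such family.
\end{Corollary}

\begin{proof}
The spectrum of $t(u)$ is simple along the path, so $\ket{\Psi(s)}$ is a joint eigenvector of ${\bf Q}$. Its eigenvalue $c(s)$ is continuous, and it is bounded because the $Q_k$ are. The set of limit points of $c(s)$ as $s\to0$ is then nonempty and connected. It consists of solutions of the homogeneous BAEs, which are finite in number. So $c(s)$ converges to a solution $c$. The numerator and denominator of (\ref{psi}) are polynomials in $c$ and $y$, and $\mu(c)\neq0$ by Theorem \ref{T3} at $\theta=0$. This gives the limit.

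For the last assertion, take a linear combination of the $Q_k$ that separates the homogeneous solutions. Each of its eigenvalues at $\theta=0$ is the limit of its eigenvalue on one of the $n^N$ continuous families.
\end{proof}

For $n=3$ and $r=1$, Corollary \ref{C1} is the conjecture at the end of section 4 of \cite{Hao2}. (One may equally normalize by $\bra{\bar0}=\bra0g^{\otimes N}$, which is also used there; this changes the state by a root of unity.) In general different families may have the same limit. The next statement shows that this is exceptional.

\begin{Corollary}\label{C2}
Let $\theta=0$. For every real $\eta\neq0$, and for complex $\eta$ with at most finitely many exceptional values of $e^\eta$, the BAEs have exactly $n^N$ distinct solutions. The states (\ref{psi}) then form an eigenbasis of $t(u)$ which extends holomorphically to a neighbourhood of $\theta=0$. For real $\eta$ they are orthogonal at $\theta=0$, and
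\begin{equation}
\big\|\psi_c(0)\big\|^2=J(c)/\mu(c).
\end{equation}
\end{Corollary}

\begin{proof}
The definition (\ref{Q}) gives $E(a+\e,1-\e)=E(a,\e)$. For real $\eta$ and $y_j=1$ this means $Q_NQ_k^\dagger=Q_{N-k}$. The $Q_k$ are thus commuting normal operators. Their joint eigenspaces are lines, so there are $n^N$ of them and they are orthogonal. The adjoint of $\ket{\psi_c}$ is the left eigenvector $\bra{\Psi_c}/\mu(c)$, and the norm follows from (\ref{norm}).

Choose a linear combination of the $Q_k$ with simple spectrum at one real $\eta$. Its discriminant is a nonzero Laurent polynomial in $p$, which proves the claim for complex $\eta$. When there are $n^N$ solutions, $J(c)\neq0$ at each of them, and the implicit function theorem applied to (\ref{BAE}) gives the holomorphic extension.
\end{proof}

As an illustration, take $n=3$, $r=1$ and $N=2$, and put $\beta=p^4+2p^{-2}$. The BAEs are
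\[
c_1^3-\beta c_1c_2=z_1+z_2,\qquad c_2^3=z_1z_2,
\]
and the eigenstates are
\[
\ket{\psi_c}=\frac{(Q_1^2+c_1Q_1+c_1^2-\beta c_2)(Q_2^2+c_2Q_2+c_2^2)}{c_2^2\,(c_1^2-p^{-2}c_2)}\,\ket0 .
\]
At $z_1=z_2=1$ two solutions merge exactly when $\beta^3=27$, that is, when $(q^2-1)^2(q^2+8)=0$. For $q^2=-8$ the operator $Q_1$, which is proportional to the coefficient of $x$ in $X(x;{\bf Q})$, therefore has Jordan blocks. Exceptional values in Corollary \ref{C2} do occur, while Theorem \ref{T3} and Corollary \ref{C1} remain valid at them.

\section{Conclusions}

The operator (\ref{Q}) generates a basis for the $su(n)$ spin torus under the explicit and sharp condition (\ref{adm}). With it we have proved that the $N$ equations (\ref{BAE}) describe the whole spectrum, and obtained the eigenstates (\ref{Psi}) and their norms (\ref{norm}). All formulas hold at the homogeneous point itself, which settles the conjecture of \cite{Hao2} for every rank and length. Our uniqueness statement concerns the joint eigenvalues of the $Q_k$; we do not assert that $t(u)$ alone separates the states of the homogeneous chain. The action of the individual monodromy-matrix elements on (\ref{basis}), which would be needed for form factors, remains to be computed.

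\appendix

\section*{Appendix A: Exchange relations and commutativity}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The definition of $\sigma$ gives
\begin{equation}\label{sig}
\sigma(d+r)=\sigma(d)-1+n\delta_{d,0},\qquad\sigma(r-d)=n-1-\sigma(d),
\end{equation}
and hence
\begin{equation}\label{fid}
f(r-1-d)=f(d),\qquad f(-d-1)=f(d+r)=f(d)+n\delta_{d,-1}-n\delta_{d,0}.
\end{equation}

We first prove (\ref{exch}), writing $1,2$ for the sites $j,j+1$. Group the terms of (\ref{Q}) by the data $(a_i,\e_i)$ at all other sites and by the unordered pair $\{(a_1,\e_1),(a_2,\e_2)\}$. Within a group, the pairs of sites other than $(1,2)$ make a constant total contribution to $E$. It is therefore enough to treat the two-site operator of each group.

If $\e_1=\e_2=0$, this operator is the projector onto a fixed unordered pair of colours. If $\e_1=\e_2=1$, it is $y_1y_2\,g\otimes g$ times that projector. Both commute with $S$. If a colour $a$ is raised and a colour $b$ stays, then by (\ref{fid}) the operator is a constant multiple of
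\[
O(y_1,y_2)=y_1\,q^{\delta_{b,a}}\ket{a+1,b}\bra{a,b}+y_2\,q^{\delta_{b,a+1}}\ket{b,a+1}\bra{b,a}.
\]
Put $\alpha=qz_1-q^{-1}z_2$, $\zeta=q-q^{-1}$ and $m=[b-a]$. By (\ref{S}), both $S\,O(y_1,y_2)$ and $O(y_2,y_1)\,S$ act as follows, and annihilate the remaining basis vectors:
\begin{align*}
m=0:\quad&\ket{a,a}\mapsto\alpha\big(qy_2\ket{a+1,a}+y_1\ket{a,a+1}\big);\\
m=1:\quad&\ket{a,b}\mapsto\alpha y_1\ket{b,b},\qquad\ket{b,a}\mapsto\alpha qy_2\ket{b,b};\\
m\geq2:\quad&\ket{a,b}\mapsto y_1(z_1-z_2)\ket{b,a+1}+\zeta y_1^my_2^{n-m+1}\ket{a+1,b},\\
&\ket{b,a}\mapsto y_2(z_1-z_2)\ket{a+1,b}+\zeta y_1^{n-m+1}y_2^m\ket{b,a+1}.
\end{align*}
This proves (\ref{exch}). The two-site identity is a form of Jimbo's intertwining relation \cite{Jim}.

Next let $\rho\ket a=\ket{a_2,\dots,a_N,a_1-r}$. Then
\begin{equation}\label{cyc}
\rho\,Q_k(y_1,\dots,y_N)=Q_k(y_2,\dots,y_N,y_1)\,\rho .
\end{equation}
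Indeed, only the pairs $(1,j)$ with $\e_1+\e_j=1$ are affected. Their contribution $f(a_1-a_j-\e_j)$ becomes $f(a_j-a_1+r-\e_1)$, which is the same number by (\ref{fid}).

From $R(0)=\sinh\eta\,P$ we have, with $R_{jk}=R_{jk}(\theta_j-\theta_k)$,
\begin{equation}\label{tj}
t(\theta_j)=\sinh\eta\;R_{j,j-1}\cdots R_{j1}\;g_j^{\,r}\;R_{jN}\cdots R_{j,j+1}.
\end{equation}
Thus $t(\theta_1)$ is proportional to $\rho^{-1}S_{N-1}\cdots S_1$, where the successive factors $S_j$ carry $\theta_1$ to the last position. By (\ref{exch}) and (\ref{cyc}) it commutes with every $Q_k$. For admissible $\theta$ the $S_j$ are invertible, and by the QYBE they intertwine $t(u)$ in the same way as they intertwine $Q_k$. Moving $\theta_j$ to the first position shows that every $t(\theta_j)$ commutes with every $Q_k$.

Now put $\theta_j=js$ and let $s\to+\infty$. As $u\to\pm\infty$, the matrix $R(u)/\sinh(u+\eta)$ tends to an invertible diagonal matrix. Hence the operators $t(\theta_j)/\prod_k\sinh(\theta_j-\theta_k+\eta)$ tend to commuting operators $Y_j$, each equal to $g_j^r$ times an invertible diagonal matrix. Since $Y_j^n$ is invertible and diagonal, $Y_j$ is diagonalizable. Since $r$ is coprime to $n$, the vector $\ket0$ is cyclic for the $Y_j$. Their joint spectrum is therefore simple, and some linear combination of them has simple spectrum.

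By analyticity, there is an open dense set of $\theta$ on which the $t(\theta_j)$ are invertible and a linear combination of them has simple spectrum. The $Q_k$ commute with this combination, and so with each other. By continuity they commute for all $\theta$.

\section*{Appendix B: Proof of (\ref{TQ})}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We introduce a second operator $\bar Q$ such that the sum over intermediate states in $Q\bar Q$ factorizes over the sites, as in Baxter's calculations \cite{Bax}.

The function $D(d)=2\sigma(d)+1-n$ sums to zero over $\Zb_n$. So there is a function $B$ on $\Zb_n$ with $B(0)=0$ and $B(d)-B(d-1)=D(d)$. We have
\begin{gather}
D(d+1)-D(d)=2f(d),\qquad D(r-d)=-D(d),\label{D1}\\
D(d+r)-D(d)=2n\delta_{d,0}-2,\qquad B(d+r)-B(d)=n-1-2[d].\label{D2}
\end{gather}
The first three identities follow from the definition of $f$ and (\ref{sig}). The two sides of the last one have the same first differences, and both sum to zero.

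Let $r_{ij}=r$ for $i>j$ and $r_{ij}=0$ for $i\leq j$. For $a,b\in\Zb_n^N$ put
\[
K(b,a)=\sum_{i,j=1}^NB(b_i-a_j+r_{ij}),\qquad G(b,a)=K(b,a)-\tfrac12K(a,a)-\tfrac12K(b,b).
\]
With $w_j=xy_j$ and $p^G=e^{\eta G/n}$, we define
\begin{equation}\label{Qbar}
\bra b\bar Q(x)\ket a=p^{G(b,a)}\prod_jw_j^{[b_j-a_j]},\qquad
t_\ell(x)=\Big(Q(p^{1-n-2\ell}x)\,\bar Q(x)\Big)^{(\ell)},\quad\ell\in\Zb .
\end{equation}
Our aim is to show that
\begin{equation}\label{bil}
t_{-1}=\dots=t_{1-n}=0,\qquad t_0=\prod_j(1-w_j^n)\times{\rm id},\qquad
t_1=t(u)\prod_j\frac{2e^{\theta_j-u}}{p}.
\end{equation}

All powers of $x$ in the $(b,a)$ element of the product in (\ref{Qbar}) are congruent to $\sum_j(b_j-a_j)$. Hence $\bra bt_\ell\ket a$ equals this element if
\begin{equation}\label{cong}
\sum_j(b_j-a_j)\equiv r\ell\pmod n,
\end{equation}
and vanishes otherwise. Assume (\ref{cong}). Then there are unique functions $\nu_1,\dots,\nu_{N+1}:\Zb_n\to\Zb$ such that
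\begin{equation}\label{nu}
\nu_{j+1}(s)=\nu_j(s)+\delta_{s,a_j}-\delta_{s,b_j},\qquad\nu_1(s+r)=\nu_{N+1}(s),\qquad\sum_s\nu_1(s)=\ell .
\end{equation}
To see this, note that the first two conditions amount to $\nu_1(s+r)-\nu_1(s)=\sum_j(\delta_{s,a_j}-\delta_{s,b_j})$. As $r$ generates $\Zb_n$, this equation has an integer solution, unique up to an additive constant. Multiplying it by $s$ and summing gives $r\sum_s\nu_1(s)\equiv\sum_j(b_j-a_j)$. So the constant can be chosen to satisfy the third condition precisely when (\ref{cong}) holds.

For any function $F$ on $\Zb_n$ and $1\leq i\leq N+1$, telescoping (\ref{nu}) yields
\begin{multline}\label{tel}
\sum_{j<i}\big[F(a_j-r)-F(b_j-r)\big]+\sum_{j\geq i}\big[F(a_j)-F(b_j)\big]\\
=\sum_s\nu_i(s)\big[F(s-r)-F(s)\big].
\end{multline}

The intermediate states in the product are $\ket{b-\e}$ with $\e\in\{0,1\}^N$. We have $\frac12K(b,b)=\sum_{i<j}\phi(b_i-b_j)$, where $\phi(d)=\frac12(B(d)+B(r-d))$, and (\ref{D1}) gives $\phi(d)-\phi(d-1)=\frac12(D(d)+D(d-1))$. For each of the four values of $(\e_i,\e_j)$ it follows that
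\[
|\e_i-\e_j|\,f(d-\e_i)+\phi(d)-\phi(d-\e_i+\e_j)=\e_iD(d)+\e_jD(r-d).
\]
We sum this over $i<j$ with $d=b_i-b_j$, and use $K(b-\e,a)=K(b,a)-\sum_{i,j}\e_iD(b_i-a_j+r_{ij})$. The total exponent turns out to be linear in $\e$:
\[
E(b-\e,\e)+G(b-\e,a)=G(b,a)+\sum_i\e_i\chi_i,
\]
\[
\chi_i=-D(0)+\sum_j\big[D(b_i-b_j+r_{ij})-D(b_i-a_j+r_{ij})\big]=n-1+2\ell-2n\,\nu_i(b_i).
\]
The last equality is (\ref{tel}) with $F(s)=D(b_i-s)$, combined with (\ref{D2}). The sum over $\e$ now factorizes:
\begin{equation}\label{prod}
\bra bt_\ell(x)\ket a=p^{G(b,a)}\prod_{j:\,a_j=b_j}\big(1-q^{-2\nu_j(b_j)}w_j^n\big)\prod_{j:\,a_j\neq b_j}\big(1-q^{-2\nu_j(b_j)}\big)w_j^{[b_j-a_j]}.
\end{equation}

Suppose that (\ref{prod}) is nonzero and $\ell>-n$. Let $Z_j=\{s:\nu_j(s)<0\}$. Since $\nu_j(b_j)\neq0$ whenever $a_j\neq b_j$, no entry passes from $0$ to $-1$, and so $Z_{j+1}\subseteq Z_j$. But $Z_{N+1}=Z_1-r$ has the same size as $Z_1$. Hence all the $Z_j$ coincide and are invariant under the shift by $r$. They cannot be the whole of $\Zb_n$, because $\ell>-n$, so they are empty. Thus every $\nu_j$ is nonnegative with sum $\ell$. This is impossible for $\ell<0$. For $\ell=0$ it forces $\nu_j=0$ and $a=b$. The first two relations in (\ref{bil}) follow.

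For $\ell=1$ it forces $\nu_j(s)=\delta_{s,\gamma_j}$ for some colours $\gamma_j$. The conditions (\ref{nu}) then say that $\gamma_1=\gamma_{N+1}+r$ and that $(\gamma_{j+1},b_j)$ is a permutation of $(\gamma_j,a_j)$. These are exactly the sequences of auxiliary colours contributing to $\bra bt(u)\ket a$. By the uniqueness of $\nu$ there is at most one such sequence. If there is none, the elements of $t_1$ and $t(u)$ both vanish. If there is one, apply (\ref{tel}) at $i$ to $F(s)=B(b_i-s)$, and at $i+1$ to $F(s)=B(s-a_i+r)$. Summing over $i$ and using (\ref{D2}), we get
\begin{align*}
K(b,a)-K(b,b)&=\sum_i\big(n-1-2[b_i-\gamma_i]\big),\\
K(b,a)-K(a,a)&=\sum_i\big(n-1-2[\gamma_{i+1}-a_i]\big).
\end{align*}
A site with $b_i=\gamma_i$ has $\gamma_{i+1}=a_i$ and contributes $n-1$ to $G(b,a)$. Any other site has $a_i=b_i\neq\gamma_i=\gamma_{i+1}$ and contributes $-1$. Therefore $p^{G(b,a)}=p^{-N}\prod_jq^{\nu_j(b_j)}$. So (\ref{prod}) is $p^{-N}$ times a product of the weights
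\[
q-q^{-1}w_j^n,\qquad1-w_j^n,\qquad(q-q^{-1})\,w_j^{[\gamma_j-a_j]},
\]
which are the corresponding elements of $2e^{\theta_j-u}R(u-\theta_j)$. This completes the proof of (\ref{bil}).

With $c={\bf Q}$ in (\ref{rows}), the definition (\ref{Qbar}) reads $t_{-k}=\sum_s(M_k)_s\,\bar Q^{(-s)}$. The entries of the $M_k$ commute with each other by Appendix A. Multiply the equations with $k=0,\dots,n-1$ from the left by the adjugate matrix. By (\ref{bil}) we obtain $W\bar Q^{(-s)}=C_s\,t_0$, where $C_s$ is the cofactor of $(M_0)_s$. Inserting this in the equation with $k=-1$ gives
\begin{equation}\label{WX}
W(x;{\bf Q})\,t_1(x)=X(x;{\bf Q})\,t_0(x).
\end{equation}
On a dense set of $\theta$ the $z_j$ are distinct and the $t(\theta_j)$ are invertible. There (\ref{WX}) shows that $W(x;{\bf Q})$ vanishes at $x^n=1/z_j$ for each $j$. It has degree at most $N$ in $x^n$ and constant term ${\rm id}$, so $W=t_0$. Then (\ref{WX}) gives $X=t_1$. By continuity, (\ref{TQ}) holds for all $\theta$.

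\section*{Appendix C: The algebra of the BAEs}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

We assign to a monomial $c^h$, $h\in\Zb_{\geq0}^N$, the {\it weight} $\sum_kkh_k$ and the {\it height} $\sum_kk^2h_k$. Expanding (\ref{W}) gives
\[
W(x;c)=\sum{\rm sgn}(\pi)\prod_{i=0}^{n-1}(-p^{2i+1-n}x)^{k_i}c_{k_i},
\]
where the sum is over those $(k_0,\dots,k_{n-1})\in\{0,\dots,N\}^n$ for which $\pi:i\mapsto i-\sigma(k_i)$ permutes $\Zb_n$. If all $k_i$ equal $k$, the powers of $p$ cancel. In that case ${\rm sgn}(\pi)=(-1)^{(n-1)k}$, because $r$ is odd when $n$ is even. Therefore
\begin{equation}\label{lead}
W_k=c_k^n+\Big(\text{terms }c_{k_0}\cdots c_{k_{n-1}}\text{ with }\textstyle\sum_ik_i=nk\text{ and the }k_i\text{ not all equal}\Big).
\end{equation}
Each additional term has larger height than $c_k^n$, and contains some $c_l$ with $l>k$. In particular $W_N=c_N^n$.

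If $h_k\geq n$, then (\ref{lead}) writes $c^h$ as $W_k\,c^h/c_k^n$ plus monomials of the same weight and larger height. There are finitely many monomials of each weight, so repeated reduction ends in an expansion
\begin{equation}\label{free}
F=\sum_{h\in\mathcal I}F_h(W_1,\dots,W_N)\,c^h
\end{equation}
for every $F\in\A$. The polynomials $F_h$ are unique. Indeed, if $F=0$, then $\sum_hF_h(e_1,\dots,e_N)\ket{v_h}=0$ by Theorem \ref{T1}, and Theorem \ref{T2} shows that each $F_h$ vanishes on a dense set. It follows that the $c^h$, $h\in\mathcal I$, form a basis of $\A_z$ for every $z\in\Cb^N$. In particular the map $c\mapsto(W_1,\dots,W_N)$ has finite fibres.

Among these monomials, $(c_1\cdots c_N)^{n-1}$ is the only one of maximal weight $\omega=(n-1)N(N+1)/2$. Let $\tau(F)$ be its coefficient in (\ref{free}). For fixed $z$, $\tau$ is a linear form on $\A_z$. The reduction procedure shows that $\tau$ annihilates every monomial of weight less than $\omega$. It also annihilates every monomial of weight $\omega$ whose height exceeds that of $(c_1\cdots c_N)^{n-1}$.

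The polynomial $\Delta(c,c')$ is homogeneous of total weight $\omega$. Applying $\tau$ in the variables $c'$ therefore retains only $\Delta(0,c')$. At $c=0$, the product $c'_l\Gamma_{kl}$ is the sum of the terms of $W_k(c')$ whose largest index is $l$. By (\ref{lead}), $\Gamma$ is then triangular with diagonal entries $(c_k')^{n-1}$. Hence, for every $c$,
\begin{equation}\label{tauD}
\tau\big(\Delta(c,\cdot)\big)=1 .
\end{equation}

\section*{Appendix D: Proof of (\ref{vac})}
\setcounter{equation}{0}
\renewcommand{\theequation}{D.\arabic{equation}}

For $F\in\A$, the element $\bra0F({\bf Q})\ket0$ is a polynomial in the $z_j$, since the number of times each colour is raised must be divisible by $n$. It is symmetric by (\ref{exch}), because $\bra0$ and $\ket0$ are eigenvectors of $S_j$ with the same eigenvalue. We may thus express $\bra0\Delta(c,{\bf Q})\ket0$ through $c$ and the $e_k(z)$, and substitute $e_k=W_k(c)$. The result is a polynomial $\tilde\mu\in\A$, homogeneous of weight $\omega$, such that $\tilde\mu(c)=\langle0|\Psi_c\rangle$ whenever $c$ solves (\ref{BAE}). Every $c$ with $c_N\neq0$ solves (\ref{BAE}) for some $\theta$, and the $\theta_j$ may be taken in any order.

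We must show that $\tilde\mu=\mu$. Both sides are Laurent polynomials in $p$, so it suffices to treat small $\eta\neq0$.

\medskip\noindent{\it The factor $c_N^{n-1}$.} The symmetric polynomial $\bra0Q_NF({\bf Q})\ket0$ is divisible by $y_1\cdots y_N$, and hence by $e_N(z)$. By (\ref{eig}) we have $c_N\tilde\mu(c)=\bra0Q_N\Delta(c,{\bf Q})\ket0$ on solutions. So $c_N\tilde\mu$ is divisible by $W_N=c_N^n$.

\medskip\noindent{\it The polynomial $c_N\mu_0$ has no repeated factor.} Put $c_k=e_k(\xi_1,\dots,\xi_N)$. At $p=1$, after reversing the order of rows and columns, $\mu_0$ is the dual Jacobi-Trudi determinant $\det(e_{\lambda'_i-i+j})=s_\lambda(\xi)$ for $\lambda_i=(n-1)(N-i)$. The bialternant formula for Schur polynomials \cite[I.3]{Mac} gives
\[
c_N\,\mu_0\big|_{p=1}=\xi_1\cdots\xi_N\prod_{i<j}\frac{\xi_i^n-\xi_j^n}{\xi_i-\xi_j},
\]
a product of pairwise non-proportional linear forms. Forms of a given degree with a repeated factor make up a closed set, so the claim holds for small $\eta$. We also see that $\mu$, which is homogeneous by (\ref{mu}), has weight $\omega$.

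\medskip\noindent{\it The zeros of $\mu_0$.} Let $\mu_0(c)=0$ and $c_N\neq0$. We claim that $M_1(x_0),\dots,M_{n-1}(x_0)$ are linearly dependent for some $x_0$. Put $L=(n-1)N$, and consider for $U(x)=\sum_{l=1}^LU_lx^l$ the equations
\begin{equation}\label{lin}
\sum_s\big(M_k(x)\big)_s\,U^{(-s)}(x)=0,\qquad k=1,\dots,n-1 .
\end{equation}
The power $x^m$ occurs in the equation with $k=\sigma(m)$, with coefficient $\sum_l(-p^{2\sigma(m)+1-n})^{m-l}c_{m-l}U_l$. Up to rescaling of rows and columns, the matrix of this system is the one in (\ref{mu}). So there is a solution $U\neq0$.

Suppose that the claim is false. Then the cofactors $C_s(x)$ of the row $M_0$ in (\ref{W}) have no common zero, and (\ref{lin}) forces $U^{(-s)}=\varphi\,C_s$ for a polynomial $\varphi$. Thus $U=\varphi\sum_sC_s$. The sum $\sum_sC_s$ equals $1$ at $x=0$. It has degree exactly $L$, since the coefficient of $x^N$ in the matrix $(M_0,\dots,M_{n-1})$ has exactly one nonzero entry in each row and column. Hence $\varphi$ is constant, and $U(0)=0$ gives $U=0$. This contradiction proves the claim.

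By (\ref{rows}), $\det(M_1(x),\dots,M_n(x))=\pm W(p^2x;c)$. The claim therefore implies
\[
W(x_0;c)=W(p^2x_0;c)=X(x_0;c)=0 .
\]
Order the $\theta_j$ so that $x_0^nz_1=1$. Then $z_1=q^2z_i$ for some $i$. Also $\Lambda_c(\theta_1)=0$, since the powers of $x$ in $X$ are all congruent modulo $n$. By (\ref{TQ}), (\ref{eig}) and (\ref{tj}),
\[
0=\bra0g_1^{-r}\,t(\theta_1)\ket{\Psi_c}=\tilde\mu(c)\prod_k\sinh(\theta_1-\theta_k+\eta).
\]
So $\tilde\mu(c)=0$ unless $z_k=q^2z_1=q^4z_i$ for some $k$. As $q^4\neq1$, the indices $k,1,i$ are then distinct, and this is a condition of codimension two on $z$. By the finiteness of the fibres in Appendix C, it has codimension at least two in $c$. The set $c_N=\mu_0=0$ also has codimension two. Hence $\tilde\mu$ vanishes on a dense subset of the hypersurface $\mu_0=0$. Since $c_N\mu_0$ has no repeated factor, $c_N^{n-1}\mu_0$ divides $\tilde\mu$. Comparing weights, $\tilde\mu$ is a constant multiple of $\mu$.

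\medskip\noindent{\it The constant.} For generic $\theta$ there are $n^N$ distinct solutions by Theorem \ref{T3}(i). Then $\A_z$ is the algebra of functions on them, and $\Delta(c,\cdot)/J(c)$ is the indicator function of $c$. Using (\ref{tauD}), we find
\[
\tau(\tilde\mu)=\sum_c\frac{\tilde\mu(c)}{J(c)}=\sum_c\frac{\bra0\Delta(c,{\bf Q})\ket0}{J(c)}=\langle0|0\rangle=1 .
\]
On the other hand, the diagonal term of $\mu_0$ is $(c_1\cdots c_{N-1})^{n-1}$; its powers of $p$ cancel because $\sum_{s=1}^{n-1}(2s-n)=0$. Let $m_1<\dots<m_L$ be the row labels. The term of a permutation $\pi$ has height $\sum_i(m_i-\pi(i))^2$, which is strictly smallest at $\pi={\rm id}$ by the rearrangement inequality. By Appendix C, only the diagonal term contributes to $\tau(\mu)$. So $\tau(\mu)=1$, and $\tilde\mu=\mu$.

\end{document}
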